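\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathcal H}
\newcommand\rH{\mathrm H}
\newcommand\one{\mathbf 1}
\newcommand\hot{\mathbin{\hat\otimes}}
\newcommand\eps{\varepsilon}

\title{A short proof of the Stone-von Neumann theorem\\ for Heisenberg supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

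\begin{abstract}
De Goursac and Michel proved that, in any signature, a strong superunitary
representation of a Heisenberg supergroup with non-trivial central character is a
multiple of the Schr\"odinger representation. We give a short, self-contained proof
of their theorem. We first factorize the representation space as an ungraded
topological module, by means of an explicit flip operator and of matrix units.
Schur's Lemma then forces the grading and the indefinite inner product to factorize
too. No harmonic analysis on superspaces is needed, and one argument covers both
parities of the odd dimension. The method also shows that ``strong'' can be replaced
by uniform boundedness of the underlying group representation.

\medskip\noindent MSC classes: 22E27, 58C50, 46C20
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Stone and von Neumann \cite{vN}, a unitary representation of the
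Heisenberg group $\rH_{2m}$ in which the center acts by a non-trivial character is a
multiple of the Schr\"odinger representation. The Heisenberg supergroup
$\rH_{2m|k,\ell}$ has $n=k+\ell$ additional odd generators, whose brackets define a
quadratic form of signature $(k,\ell)$. Graded versions of the theorem were given by
Rosenberg \cite{Ros} and, in the framework of \cite{CCTV}, by Salmasian \cite{Sal}.
That framework has no representation with non-trivial central character when
$k\ell\neq0$. To reach every signature, de Goursac and Michel work with the following
indefinite spaces.

\begin{definition}[\cite{GM}]\label{def:hs}
Let $\HH=\HH_0\oplus\HH_1$ be a graded complex vector space, with parity operator
$\PP x=(-1)^{|x|}x$. A sesquilinear form on $\HH$ is \textbf{superhermitian of degree}
$\sigma\in\ZZ_2$ if
\[
\overline{\langle x,y\rangle}=(-1)^{|x||y|}\langle y,x\rangle,
\qquad\text{and}\qquad \langle x,y\rangle=0\ \text{ unless }\ |x|+|y|=\sigma .
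\]
With such a form, $\HH$ is a \textbf{Hilbert superspace} of parity $\sigma$ if it has
a \textbf{fundamental symmetry}. This is a linear map $J$ of degree $\sigma$ which
preserves the form, satisfies $J^2=\PP^{\sigma+1}$, and is such that
$(x,y)_J:=\langle x,Jy\rangle$ makes $\HH$ a Hilbert space.
\end{definition}

Their main result \cite[Theorem 6.1]{GM}, which is Theorem \ref{thm:main} below,
describes the strong superunitary representations of $\rH_{2m|k,\ell}$ with
non-trivial central character. Each one is the tensor product of a Schr\"odinger
representation with a Hilbert superspace on which the supergroup acts trivially.

To our knowledge, theirs is the only proof in this generality. It carries von
Neumann's argument over to superspaces, through sixteen auxiliary statements
\cite[Sections 5.4 and 6]{GM}. Super Wigner functions, a resolution of the identity
and a twisted convolution algebra produce a projector, which need not be orthogonal.
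Its image has to be made into a Hilbert superspace, and an integral operator has to be
proved bounded, isometric and onto. The case of odd $n$ requires a further extension
of the representation to a larger supergroup.

\medskip
These steps can be avoided by treating the inner product last. We first split the
representation space as $L^2(\RR^m)\hot S\hot R$, with $S$ the spinor module, by a
bounded invertible map which is not asked to preserve any form or grading. For
$L^2(\RR^m)$, this map comes from a product of three multiplication operators, one of
them in the Fourier variable. For $S$, it is given by matrix units; when $n$ is odd,
the parity operator serves as the missing Clifford generator. Since the first two
factors have only scalar self-intertwiners, the grading and the inner product are then
tensor products. This defines the Hilbert superspace structure of $R$, and the
splitting is superunitary by construction.

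We take from \cite{GM} only the objects that occur in the statement, and we do not
assume the classical Stone-von Neumann theorem. The analytic tools are the Plancherel
theorem, the injectivity of the Fourier transform on $L^1$, the closed graph theorem,
square roots of positive operators, the density of smooth vectors, and Schur's Lemma:
a bounded operator commuting with an irreducible unitary representation is a scalar.

\medskip
The ingredients have precedents. Separating a Heisenberg part from a Clifford module
is familiar in the definite case \cite{Sal}, and is done in \cite[Section 5.3]{GM} for
the Schr\"odinger representation itself. Lemma \ref{lem:cliff} and the use of a
grading as one more generator belong to the standard theory of Clifford modules
\cite{LM}. Lemma \ref{lem:gram} is the graded form of a well-known criterion for Krein
spaces \cite{Bog}. The flip in Proposition \ref{prop:flip} is modelled on the
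decomposition of the swap gate into three controlled-NOT gates, see \cite{Wang} for
continuous variables. The closest proof of the classical theorem that we know of is
Bekka's \cite{Bek}, which also applies the Plancherel theorem to functions with values
in the representation space.

\medskip
Section \ref{sec:prelim} gives the definitions and a criterion for recognizing Hilbert
superspaces. Section \ref{sec:schro} describes the Schr\"odinger representations and
deals with the group $\rH_{2m}$. The theorem is proved in Section \ref{sec:svn}. In
Section \ref{sec:appl}, which the proof does not need, we weaken its hypothesis to a
necessary and sufficient one.

\subsection*{Notations}
We fix integers $m,k,\ell\geq0$ and a real number $\hbar\neq0$, and we set $n=k+\ell$,
$d=\lceil n/2\rceil$ and $L=L^2(\RR^m)$. Forms are antilinear in their first argument,
and round brackets denote positive definite scalar products. The symbol $|x|$
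presupposes that $x$ is homogeneous. An \textbf{isomorphism} is a bounded linear
bijection, not necessarily isometric. Hilbert spaces need not be separable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert superspaces}

A continuous sesquilinear form on a Hilbert space can be written
$\langle x,y\rangle=(x,Gy)$. We call it \textbf{regular} if its Gram operator $G$ is
invertible. Transport by an isomorphism $\Phi$ changes $G$ into $\Phi^*G\Phi$, so
regularity depends only on the topology.

In a Hilbert superspace, $J$ and $\PP$ are unitary for $(-,-)_J$, and the form is
regular, with $G=J^{-1}$. The functionals $\langle x,-\rangle$ separate points and are
continuous for every choice of $J$. By the closed graph theorem, the topology is
therefore independent of $J$. Conversely, regularity is enough to produce a
fundamental symmetry.

\begin{lemma}\label{lem:gram}
Let $R$ be a Hilbert space, graded by a bounded involution $\PP$ and endowed with a
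regular superhermitian form of degree $\sigma$. Then $R$ is a Hilbert superspace of
parity $\sigma$, whose topology is the given one.
\end{lemma}

\begin{proof}
Replacing $(u,v)$ by $(u,v)+(\PP u,\PP v)$, we may assume that $R_0\perp R_1$. The
hypotheses then say that $G$ is invertible, has degree $\sigma$ and satisfies
$G^*=G\PP^{\sigma+1}=\PP^{\sigma+1}G$. In particular $G$ is normal, and
$N:=(G^*G)^{1/2}$ is even, invertible and commutes with $G$. So $J:=G^{-1}N$ is a
unitary operator of degree $\sigma$. It commutes with $G$, hence preserves the form.
Finally $J^2=G^{-1}G^*=\PP^{\sigma+1}$, and $\langle u,Jv\rangle=(u,Nv)$ is a scalar
product equivalent to the given one.
\end{proof}

An operator between Hilbert superspaces is \textbf{superunitary} if it is an even
isomorphism which preserves the forms. The \textbf{tensor product} of Hilbert
superspaces $\HH$ and $\HH'$, of parities $\sigma$ and $\sigma'$, is the Hilbert
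tensor product $\HH\hot\HH'$, graded by $\PP\otimes\PP'$, with the form
\begin{equation}\label{eq:tensor}
\langle x\otimes x',y\otimes y'\rangle
=(-1)^{\sigma\sigma'+|x'||y|}\,\langle x,y\rangle\,\langle x',y'\rangle .
\end{equation}
We regard $L$ as a purely even Hilbert superspace.

\subsection{Superunitary representations of Heisenberg supergroups}

The group $\rH_{2m}$ is $\RR^m\times\RR^m\times\RR$ with the law
\[
(q,p,t)(q',p',t')=\big(q+q',\,p+p',\,t+t'+\tfrac12(qp'-q'p)\big).
\]
Let $Z$ generate its center. As a super Harish-Chandra pair, $\rH_{2m|k,\ell}$ is
obtained by adding odd generators $e_1,\dots,e_n$, fixed by $\rH_{2m}$, with
$[e_a,e_b]=\eps_a\delta_{ab}Z$. Here $\eps_a=1$ for $a\le k$ and $\eps_a=-1$ for
$a>k$. For this pair, the definitions of \cite[Section 4]{GM} read as follows.

\begin{definition}\label{def:sur}
A \textbf{superunitary representation} (SUR) of $\rH_{2m|k,\ell}$ with parameter
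$\hbar$ consists of
\begin{itemize}
\item a Hilbert superspace $\HH$;
\item a strongly continuous representation $\pi_0$ of $\rH_{2m}$ by superunitary
operators on $\HH$, such that $\pi_0(0,0,t)=e^{i\hbar t}\one$;
\item odd operators $X_a=\pi_*(e_a)$ on the dense space $\HH^\infty$ of smooth vectors
of $\pi_0$, which commute with $\pi_0$ and satisfy
\begin{equation}\label{eq:rel}
X_aX_b+X_bX_a=i\hbar\,\eps_a\delta_{ab}\one,\qquad
\langle X_ax,y\rangle=-\langle\PP x,X_ay\rangle .
\end{equation}
\end{itemize}
The SUR is \textbf{strong} if $\pi_0$ is unitary for some $(-,-)_J$ and if the $X_a$
extend to odd operators on $\HH$ satisfying \eqref{eq:rel}. Two SUR's are
\textbf{equivalent} if a superunitary operator intertwines their operators $\pi_0(g)$
and $X_a$.
\end{definition}

In \cite{GM}, the $X_a$ of a strong SUR are required to extend to the smooth vectors
of the connected subgroup generated by the brackets $[e_a,e_b]$. This subgroup is
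central and acts by scalars, so that space is indeed all of $\HH$.

By the second relation in \eqref{eq:rel}, the extended operators have closed graphs.
Hence, for a strong SUR,
\begin{equation}\label{eq:bounded}
\sup_{g\in\rH_{2m}}\|\pi_0(g)\|<\infty\qquad\text{and}\qquad
X_1,\dots,X_n\ \text{ are bounded}.
\end{equation}
This is the only consequence of strongness that we use. Under \eqref{eq:bounded}, the
relations \eqref{eq:rel} and the commutation with $\pi_0$ hold on all of $\HH$, by
density.

\begin{remark}
The theorem is phrased in \cite{GM} with a morphism $\pi$ defined on the points of the
supergroup, whose coordinates lie in a supercommutative algebra. This changes nothing.
For an odd coordinate $\theta$, smoothness of $\pi$ gives
$\pi(\theta e_a,0)=\one+\theta X_a$. The conditions on the $X_a$ are the coefficients
of $\theta$ and $\theta\theta'$ in the group law and in the invariance of the form.
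The group law also gives
\[
\pi\Big(x+\sum_a\theta_ae_a,\,t\Big)=\widetilde{\pi_0}(x,t)\prod_a(\one+\theta_aX_a),
\]
where $\widetilde{\pi_0}$ is the Taylor expansion of $\pi_0$ in the nilpotent part of
the even coordinates $(x,t)$. So an equivalence in the sense of Definition
\ref{def:sur} intertwines the morphisms $\pi$.
\end{remark}

\section{Schr\"odinger representations}\label{sec:schro}

\subsection{Definition}

The classical Schr\"odinger representation of $\rH_{2m}$ is the unitary representation
on $L$ given by
\[
\big(U(q,p,t)f\big)(y)=e^{i\hbar\left(t+(\frac12q-y)p\right)}f(y-q).
\]

\begin{definition}\label{def:schro}
A \textbf{Schr\"odinger representation} of $\rH_{2m|k,\ell}$ is a SUR on
$\HH_S=L\otimes S$, with $S$ a Hilbert superspace of dimension $2^d$, in which
$\rH_{2m}$ acts by $U\otimes\one$ and each $e_a$ acts by an operator $\one\otimes Y_a$.
Its parity $\sigma_S$ is that of $S$.
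\end{definition}

The representations so named in \cite[Sections 5.1 and 5.2]{GM} have this shape by
construction. For even $n$, the space $S$ is a Grassmann algebra on $d$ generators,
its form is a Berezin integral, and the $Y_a$ are combinations of multiplications and
derivations. For odd $n$, one restricts the Schr\"odinger representations of
$\rH_{2m|k+1,\ell}$ and $\rH_{2m|k,\ell+1}$, which yields one representation of each
parity. Our proof applies to any representation as in Definition \ref{def:schro}, so
the explicit formulas play no role.

\subsection{Analytic properties}

The two statements of this subsection involve neither gradings nor indefinite forms.
The first one is standard.

\begin{lemma}\label{lem:comm}
Let $K$ be a Hilbert space. A bounded operator $C$ on $L\hot K$ which commutes with
$U\otimes\one$ has the form $\one\otimes C_K$, with $C_K$ bounded. If $C$ is
invertible, so is $C_K$.
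\end{lemma}

\begin{proof}
Suppose that $h\in L$ is orthogonal to the orbit of $f\in L$. For each $q$, the
integrable function $\overline{h(y)}f(y-q)$ has zero Fourier transform, so
$\int|h(y)|^2|f(y-q)|^2dy=0$. Integration over $q$ gives $\|h\|\,\|f\|=0$. Thus $U$ is
irreducible.

For $x,x'\in K$, the form $(f,f')\mapsto(f\otimes x,C(f'\otimes x'))$ on $L$ is
bounded and $U$-invariant. By Schur's Lemma it equals $c(x,x')\,(f,f')$ for a scalar
$c(x,x')$. The form $c$ is bounded and sesquilinear, so $c(x,x')=(x,C_Kx')$ and
$C=\one\otimes C_K$. For the last assertion, apply this to $C^{-1}$.
\end{proof}

The second one is the classical Stone-von Neumann theorem, up to isomorphism.

\begin{proposition}\label{prop:flip}
Let $\pi_0$ be a strongly continuous, uniformly bounded representation of $\rH_{2m}$
on a Hilbert space $\HH$, with $\pi_0(0,0,t)=e^{i\hbar t}\one$. There exist a Hilbert
space $K$ and an isomorphism $\HH\to L\hot K$ which carries $\pi_0$ to $U\otimes\one$.
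\end{proposition}

\begin{proof}
The group acts on $L\hot\HH=L^2(\RR^m,\HH)$ in two commuting ways. We write
\begin{align*}
\tau_q&=U(q,0,0)\otimes\one, & \mu_p&=U(0,p,0)\otimes\one,\\
T_q&=\one\otimes\pi_0(q,0,0), & M_p&=\one\otimes\pi_0(0,p,0),
\end{align*}
and we use $T_q,M_p$ also for the operators on $\HH$. The group law gives
$T_qM_p=e^{i\hbar qp}M_pT_q$. For the Fourier transform
$\hat f(\eta)=\int e^{-i\hbar y\eta}f(y)\,dy$, we have
$\widehat{\tau_qf}(\eta)=e^{-i\hbar q\eta}\hat f(\eta)$ and
$\widehat{\mu_pf}(\eta)=\hat f(\eta+p)$. Define two operators on $L^2(\RR^m,\HH)$ by
\[
(Af)(y):=T_{-y}f(y),\qquad \widehat{Bf}(\eta):=M_\eta\hat f(\eta).
\]
They are bounded, by the hypotheses on $\pi_0$ and the Plancherel theorem. So are
their inverses, given by $T_y$ and $M_{-\eta}$. Clearly $A$ commutes with $T_q$ and
$\mu_p$. Moreover,
\begin{align*}
(AM_pf)(y)&=e^{-i\hbar yp}M_pT_{-y}f(y), &&\text{so}\quad AM_p=\mu_pM_pA,\\
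(A\tau_qT_qf)(y)&=T_{q-y}f(y-q), &&\text{so}\quad A\tau_qT_q=\tau_qA,\\
\widehat{BT_qf}(\eta)&=e^{-i\hbar q\eta}T_qM_\eta\hat f(\eta),
 &&\text{so}\quad BT_q=\tau_qT_qB,\\
\widehat{B\mu_pM_pf}(\eta)&=M_{\eta+p}\hat f(\eta+p),
 &&\text{so}\quad B\mu_pM_p=\mu_pB.
\end{align*}
Successive conjugation by $A$, $B$ and $A$ therefore acts as
\[
T_q\mapsto T_q\mapsto\tau_qT_q\mapsto\tau_q,\qquad\qquad
M_p\mapsto\mu_pM_p\mapsto\mu_p\mapsto\mu_p .
\]
In other words, the flip $\Sigma:=ABA$ carries $\one\otimes\pi_0$ to $U\otimes\one$.

Fix a unit vector $\Omega\in L$. The orthogonal projector $\Pi$ onto
$\Omega\otimes\HH$ commutes with $\one\otimes\pi_0$, so $\Sigma\Pi\Sigma^{-1}$
commutes with $U\otimes\one$. By Lemma \ref{lem:comm}, it equals $\one\otimes F$ for a
bounded idempotent $F$. Put $K:=F\HH$. Then $x\mapsto\Sigma(\Omega\otimes x)$ is an
isomorphism from $\HH$ onto the image $L\hot K$ of $\one\otimes F$, and it carries
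$\pi_0$ to $U\otimes\one$.
\end{proof}

\section{Stone-von Neumann theorem}\label{sec:svn}

\begin{theorem}[de Goursac and Michel]\label{thm:main}
Consider a strong SUR of $\rH_{2m|k,\ell}$ with parameter $\hbar$, on a Hilbert
superspace $\HH$ of parity $\sigma$. Let $\HH_S$ be a Schr\"odinger representation
with parameter $\hbar$, of parity $\sigma_S=\sigma$ if $k+\ell$ is odd. Then $\HH$ is
equivalent to $\HH_S\hot R$, for some Hilbert superspace $R$ carrying the trivial
representation.
\end{theorem}

We split off $L$ in Section \ref{sec:even} and $S$ in Section \ref{sec:odd}. The
remaining factor $R$ receives its grading and its form in Section \ref{sec:mult}.

\subsection{The even generators}\label{sec:even}

By \eqref{eq:bounded} and Proposition \ref{prop:flip}, we may assume that
$\HH=L\hot K$ and $\pi_0=U\otimes\one$. The grading, the form and the $X_a$ are
transported along the isomorphism.

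The operators $\PP$ and $X_a$ commute with $U\otimes\one$. So does the Gram operator
of the form, because $U\otimes\one$ preserves both the form and the scalar product of
$L\hot K$. By Lemma \ref{lem:comm}, all these operators act on $K$ alone, and from now
on $\PP$ and $X_a$ denote the operators on $K$. Thus $K$ is graded by the bounded
involution $\PP$, it has a regular superhermitian form of degree $\sigma$ such that
\[
\langle f\otimes x,f'\otimes x'\rangle=(f,f')\,\langle x,x'\rangle ,
\]
and the $X_a$ are bounded odd operators on $K$ which satisfy \eqref{eq:rel}.

It now suffices to find a Hilbert superspace $R$ and an even isomorphism
$S\otimes R\to K$ which preserves the forms and carries $Y_a\otimes\one$ to $X_a$. Its
tensor product with the identity of $L$ is then the required equivalence.

\subsection{The odd generators}\label{sec:odd}

Choose $c_a\in\CC$ with $c_a^2=i\hbar\eps_a/2$, and define operators on $K$ and on $S$
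by
\[
\Gamma_a:=X_a/c_a,\quad \gamma_a:=Y_a/c_a\quad(1\le a\le n),\qquad
\Gamma_{n+1}:=\PP,\quad\gamma_{n+1}:=\PP_S\quad\text{if $n$ is odd}.
\]
Whatever the parity of $n$, both $(\Gamma_a)$ and $(\gamma_a)$ are families of $2d$
anticommuting involutions.

\begin{lemma}\label{lem:cliff}
The $\gamma_a$ generate $\mathrm{End}(S)$. There exist a Hilbert space $R$ and an
isomorphism $S\otimes R\to K$ which carries $\gamma_a\otimes\one$ to $\Gamma_a$ for
$1\le a\le 2d$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,2d\}$, let $\gamma_I$ and $\Gamma_I$ be the ordered products.
If $I\neq\emptyset$, then $\gamma_I$ anticommutes with some $\gamma_a$: take $a\in I$
if $I$ has even cardinality, and $a\notin I$ otherwise. Hence $\gamma_I$ is traceless,
and $\mathrm{tr}(\gamma_I\gamma_{I'})\neq0$ exactly when $I=I'$. The $4^d$ operators
$\gamma_I$ are thus linearly independent, and form a basis of $\mathrm{End}(S)$. Since
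the $\Gamma_I$ have the same multiplication table, $\rho(\gamma_I):=\Gamma_I$ defines
a unital representation of $\mathrm{End}(S)$ by bounded operators on $K$.

Let $(s_\alpha)$ be a basis of $S$, with matrix units $E_{\alpha\beta}$, and let $R$
be the closed subspace $\rho(E_{11})K$. The bounded maps
\[
s_\alpha\otimes u\mapsto\rho(E_{\alpha1})u\qquad\text{and}\qquad
x\mapsto\sum_\alpha s_\alpha\otimes\rho(E_{1\alpha})x
\]
are inverse to each other, and the first one carries $E_{\alpha\beta}\otimes\one$ to
$\rho(E_{\alpha\beta})$.
\end{proof}

Transporting the grading and the form once more, we may assume that $K=S\otimes R$ and
$\Gamma_a=\gamma_a\otimes\one$. In particular, $X_a=Y_a\otimes\one$.

\subsection{The multiplicity space}\label{sec:mult}

We have $\PP=\PP_S\otimes\PP_R$ for a bounded involution $\PP_R$, which we use to
grade $R$. Indeed, if $n$ is odd, this is the identity
$\Gamma_{n+1}=\gamma_{n+1}\otimes\one$, and $R$ is purely even. If $n$ is even, $\PP$
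and $\PP_S\otimes\one$ both anticommute with every $\gamma_a\otimes\one$. Their product
then commutes with $\mathrm{End}(S)\otimes\one$, so it has the form
$\one\otimes\PP_R$.

Only the form remains. Set $\sigma_R:=\sigma+\sigma_S$.

\begin{lemma}\label{lem:form}
There is a regular superhermitian form of degree $\sigma_R$ on $R$ such that, for all
homogeneous $\varphi,\psi\in S$ and $u,v\in R$,
\begin{equation}\label{eq:factor}
\langle\varphi\otimes u,\psi\otimes v\rangle
=(-1)^{\sigma_S\sigma_R+|u||\psi|}\,\langle\varphi,\psi\rangle_S\,\langle u,v\rangle_R .
\end{equation}
\end{lemma}

\begin{proof}
Fix homogeneous $u,v\in R$. As the form of $S$ is non-degenerate, the formula
\[
\langle\varphi,Q\psi\rangle_S:=(-1)^{|u||\psi|}\langle\varphi\otimes u,\psi\otimes v\rangle
\]
defines an operator $Q\in\mathrm{End}(S)$, of degree $\sigma_R+|u|+|v|$. We apply the
second relation in \eqref{eq:rel}, first in $K$ and then in $S$:
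\begin{align*}
\langle\varphi,QY_a\psi\rangle_S
&=(-1)^{|u||\psi|+|u|}\langle\varphi\otimes u,Y_a\psi\otimes v\rangle
=-(-1)^{|u||\psi|+|\varphi|}\langle Y_a\varphi\otimes u,\psi\otimes v\rangle\\
&=-(-1)^{|\varphi|}\langle Y_a\varphi,Q\psi\rangle_S
=\langle\varphi,Y_aQ\psi\rangle_S .
\end{align*}
So $Q$ commutes with $\gamma_1,\dots,\gamma_n$. If $n$ is odd, then
$\sigma_R=|u|=|v|=0$, so $Q$ is even and commutes with $\gamma_{n+1}$ as well. By
Lemma \ref{lem:cliff}, $Q$ is a scalar, which we denote by
$(-1)^{\sigma_S\sigma_R}\langle u,v\rangle_R$. This gives \eqref{eq:factor}. We extend
$\langle-,-\rangle_R$ additively to all of $R$.

A non-zero scalar is even, so $\langle u,v\rangle_R=0$ unless $|u|+|v|=\sigma_R$.
Choose $\varphi,\psi$ with $\langle\varphi,\psi\rangle_S\ne0$. Then \eqref{eq:factor}
shows that $\langle-,-\rangle_R$ is sesquilinear and continuous. Now compare the
conjugate of \eqref{eq:factor} with the same identity for
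$\langle\psi\otimes v,\varphi\otimes u\rangle$. As the forms of $K$ and $S$ are
superhermitian, we get $\overline{\langle u,v\rangle_R}=(-1)^\nu\langle v,u\rangle_R$,
where
\[
\nu=(|\varphi|+|u|)(|\psi|+|v|)+|\varphi||\psi|+|u||\psi|+|v||\varphi|
\equiv|u||v|\pmod 2 .
\]

Finally, let $G$, $G_S$ and $G_R$ be the Gram operators of the three forms,
$S\otimes R$ having the product scalar product. Equation \eqref{eq:factor} says that
$G=(G_S\otimes G_R)D$, where $D$ is the bounded involution which multiplies
$\psi\otimes v$ by $(-1)^{\sigma_S\sigma_R+(|v|+\sigma_R)|\psi|}$. Since $G$, $G_S$
and $D$ are invertible, so is $G_R$.
\end{proof}

By Lemma \ref{lem:gram}, $R$ is a Hilbert superspace. The grading of $K=S\otimes R$ is
the tensor product grading, and its form \eqref{eq:factor} is the tensor product form
\eqref{eq:tensor}. This is what Section \ref{sec:even} required, and Theorem
\ref{thm:main} is proved.\qed

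\section{Application: uniformly bounded representations}\label{sec:appl}

The proof used strongness only through \eqref{eq:bounded}. It turns out that the first
half of \eqref{eq:bounded} implies the second.

\begin{corollary}
For a SUR of $\rH_{2m|k,\ell}$ with parameter $\hbar$, and $\HH_S$ as in Theorem
\ref{thm:main}, the following are equivalent:
\begin{itemize}
\item[(i)] the SUR is strong;
\item[(ii)] $\sup_g\|\pi_0(g)\|<\infty$;
\item[(iii)] the SUR is equivalent to $\HH_S\hot R$ for some Hilbert superspace $R$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (iii), and let $J$ be a fundamental symmetry of
$S\otimes R$. Then $\one\otimes J$ is a fundamental symmetry of $L\hot(S\otimes R)$
for which $U\otimes\one$ is unitary. The odd generators are bounded, so (i) holds.

Assume (ii). To get (iii), we only have to show that each $X_a$ is bounded. By
Proposition \ref{prop:flip}, we may take $\HH=L\hot K$ and $\pi_0=U\otimes\one$. Let
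$\mathcal G\subseteq\HH\oplus\HH=L\hot(K\oplus K)$ be the closure of the graph of
$X_a$. It is still a graph, by the second relation in \eqref{eq:rel} and the density
of $\HH^\infty$. It is also invariant under $U\otimes\one$. Lemma \ref{lem:comm},
applied to the orthogonal projector onto $\mathcal G$, gives
$\mathcal G=L\hot\mathcal G_K$, where $\mathcal G_K\subseteq K\oplus K$ is the graph
of a closed operator $C$.

Let $\Omega\in L$ be a Schwartz function of norm one, and let $x\in K$. The vector
$\Omega\otimes x$ is smooth, so it is the first component of an element of
$L\hot\mathcal G_K$. Pairing this element with $\Omega$ in the factor $L$ shows that
$x$ lies in the domain of $C$. Hence $C$ is everywhere defined and bounded, and $X_a$
is the restriction of $\one\otimes C$.
\end{proof}

Condition (ii) is not automatic when $m\geq1$.

\begin{example}
Give the purely even space $\CC^2$ the form
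$\langle z,w\rangle=\bar z_1w_2+\bar z_2w_1$. On $L\otimes S\otimes\CC^2$, set
\[
\pi_0(q,p,t)=U(q,p,t)\otimes\one\otimes\mathrm{diag}(e^{q_1},e^{-q_1}),\qquad
X_a=\one\otimes Y_a\otimes\one .
\]
The diagonal matrices preserve the form of $\CC^2$, so this is a SUR with parameter
$\hbar$. It is not uniformly bounded, hence it is not a multiple of a Schr\"odinger
representation.
\end{example}

\begin{thebibliography}{9}

\bibitem{vN} J.~von Neumann, ``Die Eindeutigkeit der Schr\"odingerschen Operatoren,''
\emph{Math. Ann.} \textbf{104} (1931) 570--578.

\bibitem{Ros} J.~Rosenberg, ``A selective history of the Stone-von Neumann theorem,''
\emph{Contemp. Math.} \textbf{365} (2004) 331--353.

\bibitem{CCTV} C.~Carmeli, G.~Cassinelli, A.~Toigo, and V.~S. Varadarajan, ``Unitary
representations of super Lie groups and applications to the classification and
multiplet structure of super particles,'' \emph{Commun. Math. Phys.} \textbf{263}
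(2006) 217--258.

\bibitem{Sal} H.~Salmasian, ``Unitary representations of nilpotent super Lie groups,''
\emph{Commun. Math. Phys.} \textbf{297} (2010) 189--227, arXiv:0906.2515.

\bibitem{GM} A.~de Goursac and J.-P. Michel, ``Superunitary representations of
Heisenberg supergroups,'' arXiv:1601.07387.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}. Princeton
University Press, 1989.

\bibitem{Bog} J.~Bogn\'ar, \emph{Indefinite Inner Product Spaces}. Springer-Verlag,
1974.

\bibitem{Wang} X.~Wang, ``Continuous-variable and hybrid quantum gates,''
arXiv:quant-ph/0104069.

\bibitem{Bek} B.~Bekka, ``Canonical commutation relations: a quick proof of the
Stone-von Neumann theorem and an extension to general rings,'' arXiv:2502.00387.

\end{thebibliography}

\end{document}
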